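\documentclass[a4paper, oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\mathcal{L}}
\DeclareMathOperator{\kar}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{N}
\newcommand{\pow}[1]{(\!(#1)\!)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title{Finite undecidability of algebraically bounded fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

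\begin{document}
\maketitle

\section{Introduction}

A field $K$ is \emph{finitely undecidable} if every finite set of sentences true in $K$ has an undecidable set of logical consequences.
Ziegler \cite{Ziegler} discovered that $\C$, $\R$ and $\Q_p$ have this property, although their complete theories are decidable.
A finitely undecidable field is not finitely axiomatisable, so the notion bears directly on Kaplan's question whether an infinite field can be finitely axiomatisable (see \cite[Problems 1.1 and 1.2]{Tyrrell1}).
Ziegler's theorem has since been extended class by class, by Shlapentokh--Videla \cite{SV} and by Tyrrell \cite{Tyrrell1, Tyrrell2}.
Their results cover separably closed fields, many henselian valued fields, and pseudo algebraically closed (PAC) and pseudo real closed (PRC) fields.
For pseudo $p$-adically closed (P$p$C) fields the problem was left open in \cite{Tyrrell2}.

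We show that a single weak hypothesis on definable sets suffices.
Roughly speaking, a field is \emph{algebraically bounded} in the sense of van den Dries \cite{vdD} if its finite definable sets consist of roots of polynomials, uniformly in the parameters.

\begin{theorem}\label{thm:intro-main}
  Every infinite algebraically bounded field is finitely undecidable.
  In particular, no such field is finitely axiomatisable.
\end{theorem}

Together with a criterion for algebraic boundedness, this settles the open case.

\begin{theorem}\label{thm:intro-ppc}
  Every P$p$C field is algebraically bounded, and hence finitely undecidable.
\end{theorem}

Further examples, and a comparison with earlier results, are given in Remarks \ref{rem:examples} and \ref{rem:earlier}.
Behind Theorem \ref{thm:intro-main} lies the fact that a single sentence places almost no restriction on the residue fields of definable valuations.

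\begin{theorem}\label{thm:intro-residue}
  Let $K$ be a countably infinite algebraically bounded field, and $\sigma$ a sentence true in $K$.
  There is a number $N$ such that every countable field $k \supseteq K$ without proper extensions of degree at most $N$ is the residue field of a definable valuation on some field satisfying $\sigma$.
\end{theorem}

The strategy is taken from Dittmann \cite{Dittmann}.
He uses a field with a local-global principle, due to Ershov \cite{Ershov}, to control through prescribed local data which members of a family of test varieties have rational points.
He then conceals an undecidable field as the residue field of a definable valuation.
We impose a local-global principle for a single family of test varieties, and do so while remaining inside an elementary extension of $K$.
The use of a prime which is large compared with $\sigma$ goes back to Ziegler.

\section{A family of test varieties}\label{sec:test}

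Fix a prime $q$.
All fields in this section have characteristic different from $q$.
Given a field $E$ and $a, c \in E^\times$, let $T(a,c)$ be the hypersurface in affine $q$-space over $E$ with equation
\[ \Nm(y_0 + y_1 X + \dotsb + y_{q-1} X^{q-1}) = c, \]
where $\Nm$ is the norm of the \'etale algebra $E[X]/(X^q - a)$.
Over an algebraic closure, a linear change of variables turns this equation into $z_1 \dotsm z_q = c$.
Thus $T(a,c)$ is smooth and geometrically integral.

These varieties can acquire points for two unrelated reasons.
We shall use both at once, in two different overfields.

\begin{proposition}\label{prop:generic-point}
  Let $E$ be a countable subfield of an uncountable field $M$, and let $a, c \in E^\times$.
  If $a$ or $c$ is a $q$-th power in $M$, then the function field of $T(a,c)$ embeds into $M$ over $E$.
\end{proposition}
\begin{proof}
  Write $T = T(a,c)$, and let $E_1 \subseteq M$ be generated over $E$ by a $q$-th root of $a$ or of $c$.
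  We have $E(T) \subseteq E_1(T)$, and $M$ has infinite transcendence degree over $E_1$.
  It is therefore enough to show that $T$ is unirational over $E_1$.

  If $a$ is a $q$-th power in $E_1$, then $E_1[X]/(X^q - a) \cong E_1 \times A$ for an \'etale algebra $A$.
  The map $z \mapsto (c/\Nm_{A/E_1}(z), z)$ identifies the variety of units of $A$, an open subvariety of affine space, with $T_{E_1}$.

  If $c = d^q$ with $d \in E_1$, consider the morphism $z \mapsto d z^q/\Nm(z)$ from the variety of units of $E_1[X]/(X^q - a)$ to $T_{E_1}$.
  We check that it is surjective on geometric points, using split coordinates.
  Given $(w_1, \dotsc, w_q)$ with product $d^q$, choose $z_i$ with $d z_i^q = w_i$.
  Then $z_1 \dotsm z_q$ is a $q$-th root of unity, and after changing $z_1$ we may assume it to be $1$.
  The point $(z_1, \dotsc, z_q)$ is then a preimage.
\end{proof}

Our local data will be a Hahn series field.
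Let $\Z_{(q)}$ be the localisation of $\Z$ at $q$, and set
\[ \Gamma = \Z_{(q)} + \Z_{(q)} \sqrt{2} \subseteq \R . \]
This group is dense in $\R$ and divisible by all primes other than $q$, and the classes of $1$ and $\sqrt 2$ form an $\F_q$-basis of $\Gamma/q\Gamma$.
For a field $k$, the field $H = k\pow{t^\Gamma}$ with its $t$-adic valuation $v$ is uncountable.
It is maximal, and hence henselian and defectless \cite[\S 31]{Warner}.

\begin{lemma}\label{lem:local}
  Let $H = k\pow{t^\Gamma}$.
  \begin{enumerate}
  \item If $N < q$ and $k$ has no proper extension of degree at most $N$, then neither does $H$.
  \item Let $x \in H$ and $c = 1 + t^{\sqrt 2} x^q$.
    Then $c \neq 0$.
    If $v(x) > -\sqrt 2/q$, then $c$ is a $q$-th power in $H$.
    Otherwise $T(t,c)$ has no $H$-rational point.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The degree of a finite extension of $H$ is the product of its ramification index and its residue degree.
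  The ramification index is a power of $q$, by the divisibility of $\Gamma$.
  For an extension of degree at most $N$, both factors must therefore be $1$.

  (2) We have $v(t^{\sqrt 2} x^q) \neq 0$ because $\sqrt 2 \notin q\Gamma$, and so $c \neq 0$.
  If this value is positive, then $c$ is a $q$-th power by Hensel's Lemma.
  If it is negative, then $v(c) \in \sqrt 2 + q\Gamma$.
  On the other hand, $H[X]/(X^q - t)$ is a totally ramified field extension of $H$ with value group $\Gamma + \frac 1q \Z$.
  The values of its non-zero norms thus lie in $q\Gamma + \Z$, which does not meet $\sqrt 2 + q\Gamma$.
\end{proof}

\section{The construction}\label{sec:construction}

It costs nothing to allow additional structure, such as an ordering or a valuation.
Let $\La$ be a finite language containing the language of rings, and let $K$ be an $\La$-structure whose underlying ring is an infinite field.

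Following \cite{vdD}, we call $K$ \emph{algebraically bounded} if for every $\La$-formula $\psi(x, \bar y)$, with $x$ a single variable, there are polynomials $f_1, \dotsc, f_r \in K[X, \bar Y]$ with the following property:
whenever $\psi(K, \bar e)$ is finite for a tuple $\bar e$ in $K$, one of the polynomials $f_i(X, \bar e)$ is non-zero and vanishes on $\psi(K, \bar e)$.

If $N$ bounds the degrees of the $f_i$ in $X$, then every finite set $\psi(K, \bar e)$ has at most $N$ elements.
So for each $m > N$ it is true in $K$ that none of these sets has exactly $m$ elements, and ``finite'' may be replaced by ``of size at most $N$'' in the definition.
Consequently the same polynomials work in every elementary extension of $K$.
Quantifying over their coefficients, we also see that algebraic boundedness depends only on the complete theory of $K$.

\begin{proposition}\label{prop:construction}
  Let $K$ be countable and algebraically bounded, $K^\ast$ an $\aleph_1$-saturated elementary extension, and $\sigma$ an $\La$-sentence true in $K$.
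  There exists $N \geq 1$ with the following property.
  Let $q > N$ be a prime different from $\kar K$, and $k \supseteq K$ a countable field without proper extensions of degree at most $N$.
  Then there are a field $F$ with $K \subseteq F \subseteq K^\ast$, elements $a, b \in F^\times$, and a valuation $v$ on $F$ such that:
  \begin{enumerate}
  \item $F$ is an $\La$-substructure of $K^\ast$ and satisfies $\sigma$.
  \item The valuation $v$ has residue field $k$ and value group $\Gamma$.
  \item For every $x \in F$ we have $1 + bx^q \neq 0$, and $T(a, 1 + b x^q)$ has an $F$-rational point if and only if $v(x) > -\sqrt 2/q$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Write $\sigma$ using only $\neg$, $\wedge$ and $\exists$.
  Let $\Psi$ be the finite set consisting of those formulae $\psi(x, \bar y)$ for which $\exists x\, \psi$ is a subformula of $\sigma$, together with the formulae $x = g(\bar y)$ for the function symbols $g$ of $\La$.
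  For each member of $\Psi$ choose polynomials as in the definition of algebraic boundedness, and let $N \geq 1$ bound all their degrees in $X$.

  Now let $q$ and $k$ be given, and put $H = k\pow{t^\Gamma}$.
  By a \emph{stage} we mean a pair $(E, \iota)$, where $E$ is a countable field with $K \subseteq E \subseteq K^\ast$, and $\iota \colon E \to H$ is a field embedding which is the identity on $K$.
  Stages are ordered by extension.
  To obtain a first stage, choose $\alpha, b \in K^\ast$ algebraically independent over $K$, and set
  \[ a = \alpha^q, \qquad E_0 = K(a,b), \qquad \iota(a) = t, \qquad \iota(b) = t^{\sqrt 2} . \]
  This defines an embedding, since $t$ and $t^{\sqrt 2}$ have rationally independent values and so are algebraically independent over $k$.
  The element $a$ is a $q$-th power in $K^\ast$, whereas its image in $H$ is not.

  We claim that any stage $(E, \iota)$ extending the first one can be extended so as to accomplish any one of the following tasks.

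  \smallskip
  \emph{(a) Given $\psi \in \Psi$ and a tuple $\bar e$ in $E$ with $\psi(K^\ast, \bar e) \neq \emptyset$, adjoin an element of $\psi(K^\ast, \bar e)$.}
  If this set is infinite, then it is uncountable by saturation, so it contains an element $x$ transcendental over $E$.
  Extend $\iota$ to $E(x)$ by sending $x$ to any element of $H$ transcendental over $\iota(E)$.
  If the set is finite, take any $x$ in it.
  By the choice of $N$, the minimal polynomial of $x$ over $E$ has degree at most $N$.
  Its image under $\iota$ has a root in $H$ by Lemma \ref{lem:local}(1), so again $\iota$ extends to $E(x)$.

  \smallskip
  \emph{(b) Given $\lambda \in k^\times$ and $\gamma \in \Gamma$, adjoin an element $x$ such that $\iota(x)$ has leading term $\lambda t^\gamma$.}
  There are uncountably many series with this leading term, so one of them is transcendental over $\iota(E)$.
  Take it as the image of any $x \in K^\ast$ transcendental over $E$.

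  \smallskip
  \emph{(c) Given $x \in E$ with $v(\iota(x)) > -\sqrt 2/q$, adjoin a point of $T = T(a, c)$, where $c = 1 + bx^q$.}
  As $a$ is a $q$-th power in $K^\ast$, Proposition \ref{prop:generic-point} embeds $E(T)$ into $K^\ast$ over $E$.
  Call the image $E'$.
  By Lemma \ref{lem:local}(2), the element $\iota(c)$ is a non-zero $q$-th power in $H$.
  A second application of Proposition \ref{prop:generic-point} therefore extends $\iota$ to an embedding $E' \cong E(T) \to H$.
  The generic point of $T$ gives an $E'$-rational point.

  \smallskip
  Each stage gives rise to only countably many tasks.
  Hence there is an ascending sequence of stages, beginning with the first one, whose union $(F, \iota)$ accomplishes every task with data in $F$.
  Pull back the valuation of $H$ along $\iota$, and denote the result by $v$ as well.

  By (a), the field $F$ is closed under all functions of $\La$.
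  Again by (a), an induction as in the Tarski--Vaught test shows that every subformula of $\sigma$ has the same truth value in $F$ as in $K^\ast$ at all tuples from $F$.
  This proves (1).
  Property (2) follows from (b).
  In (3), the non-vanishing is part of Lemma \ref{lem:local}(2), and the ``if'' direction follows from (c).
  Conversely, $\iota$ maps an $F$-rational point of $T(a, 1+bx^q)$ to an $H$-rational point of $T(t, 1 + t^{\sqrt 2}\iota(x)^q)$.
  By Lemma \ref{lem:local}(2), this forces $v(x) > -\sqrt 2/q$.
\end{proof}Property (3) is a local-global principle: a test variety of this shape has a point over $F$ precisely when it has one over $H$.
It lets us recover the valuation from the ring structure of $F$.

\begin{corollary}\label{cor:definable}
  In the situation of Proposition \ref{prop:construction}, the valuation ring of $v$ is defined in $F$ by a formula in the language of rings with parameters $a$ and $b$.
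  The formula depends only on $q$.
\end{corollary}
\begin{proof}
  By (3), the set $B = \{ x \in F \colon v(x) > -\sqrt 2/q \}$ has an existential definition of this kind.
  We show that the valuation ring is $\{ y \in F \colon yB \subseteq B \}$.
  If $v(y) \geq 0$, then clearly $yB \subseteq B$.
  If $v(y) < 0$, then the density of $\Gamma$ provides $x \in F$ with $-\sqrt 2/q < v(x) < -\sqrt 2/q - v(y)$.
  Then $x \in B$ but $yx \notin B$.
\end{proof}

Theorem \ref{thm:intro-residue} is now established.

\section{Finite undecidability}

It remains to supply residue fields which have no extensions of small degree, yet carry arbitrary combinatorial information.
For this we adapt the coding of graphs in absolute Galois groups due to Cherlin--van den Dries--Macintyre \cite{CDM} and to Ershov, so that it involves only large primes.
Graphs are understood to be non-empty, undirected and without loops.

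\begin{lemma}\label{lem:graphs}
  Let $q$, $r_1$, $r_2$ be distinct primes with $r_1 \equiv r_2 \equiv 1 \pmod q$.
  There is a system of formulae in the language of rings with the following property.
  For every countable field $K$ and every finite graph $\Lambda$, there is a countable field $k \supseteq K$, without proper extensions of degree less than $q$, in which these formulae interpret $\Lambda$.
\end{lemma}
\begin{proof}
  Let the vertices of $\Lambda$ be $1, \dotsc, n$.
  Put $A = (\Z/q)^n$, and let $e_1, \dotsc, e_n \colon A \to \Z/q$ be the coordinate functions.
  For $r \in \{r_1, r_2\}$, fix an embedding $\Z/q \to \F_r^\times$.
  Through it, each homomorphism $\chi \colon A \to \Z/q$ makes $\F_r$ into an $A$-module $\F_r(\chi)$.
  Consider the finite group
  \[ G = \Bigl( \prod_{i=1}^n \F_{r_1}(e_i) \times \prod_{\{i,j\} \text{ an edge}} \F_{r_2}(e_i + e_j) \Bigr) \rtimes A \]
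  and its universal Frattini cover $\tilde G \to G$ \cite[Section 22.6]{FJ}.
  The profinite group $\tilde G$ is projective, its order is divisible by the same primes as that of $G$, and the kernel of $\tilde G \to G$ lies in its Frattini subgroup.

  By a theorem of Lubotzky and van den Dries \cite[Corollary 23.1.2]{FJ}, every projective profinite group is the absolute Galois group of some extension field of $K$.
  Choose such a field $k$ for $\tilde G$.
  Passing to the perfect hull, we may take $k$ to be perfect.
  Since $r_1, r_2 > q$, it then has no proper extension of degree less than $q$.

  Let $D_r$ be the non-abelian group of order $qr$.
  The groups $\Z/q$, $D_{r_1}$ and $D_{r_2}$ have trivial Frattini subgroup, so every epimorphism from $\tilde G$ onto one of them factors through $G$.
  In particular, the cyclic extensions of $k$ of degree $q$ correspond to the lines in the $\F_q$-vector space with basis $e_1, \dotsc, e_n$.
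  Say that such an extension is \emph{$r$-marked} if it is contained in a Galois extension of $k$ with group $D_r$.

  An epimorphism $G \to D_r$ maps the normal Sylow $r$-subgroup of $G$ onto the subgroup of order $r$ of $D_r$.
  As an $A$-module, this subgroup is therefore isomorphic to one of the factors $\F_r(\chi)$ of $G$.
  The quotient of $D_r$ of order $q$ acts faithfully on it, and so corresponds to the line spanned by $\chi$.
  Conversely, every factor $\F_r(\chi)$ of $G$ yields a quotient $\F_r(\chi) \rtimes (A/\ker \chi) \cong D_r$.
  Hence the $r_1$-marked extensions are the fields $k_1, \dotsc, k_n$ belonging to $e_1, \dotsc, e_n$, and the $r_2$-marked ones belong to the $e_i + e_j$ with $\{i,j\}$ an edge.
  It follows that distinct vertices $i$, $j$ are adjacent if and only if the compositum $k_i k_j$ contains an $r_2$-marked extension.

  This description of $\Lambda$ mentions only extensions of $k$ of degree bounded in terms of $q$, $r_1$ and $r_2$.
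  Coding these by the coefficients of polynomials turns it into an interpretation whose formulae depend only on the three primes.
  Finally, replace $k$ by a countable elementary substructure containing $K$.
\end{proof}

We can now prove Theorem \ref{thm:intro-main}, in a form which also allows infinitely many axioms of low complexity.

\begin{theorem}\label{thm:main}
  Let $K$ be an algebraically bounded $\La$-structure as in Section \ref{sec:construction}, and $\sigma$ an $\La$-sentence true in $K$.
  Let $\Sigma$ consist of $\sigma$ and all $\exists\forall$-sentences true in $K$.
  Then every subset of $\Sigma$ has an undecidable set of consequences.
  In particular, the theory of $K$ is not finitely axiomatisable.
\end{theorem}
\begin{proof}
  We may replace $K$ by a countable elementary substructure.
  Take $K^\ast$ and $N$ as in Proposition \ref{prop:construction}, and a prime $q > N$ different from $\kar K$.
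  By Dirichlet's theorem there are primes $r_1$, $r_2$ as in Lemma \ref{lem:graphs}.

  Given a finite graph $\Lambda$, let $k \supseteq K$ be the field provided by that lemma, and let $F$ be the field obtained from $k$ by Proposition \ref{prop:construction}.
  Then $F \models \sigma$.
  Since $K \subseteq F \subseteq K^\ast$ and $K \preceq K^\ast$, every $\exists\forall$-sentence true in $K$ holds in $F$ with the same witnesses.
  Thus $F \models \Sigma$.
  By Corollary \ref{cor:definable}, $F$ interprets $k$, and hence $\Lambda$, with two parameters and by formulae which do not depend on $\Lambda$.

  For a sentence $\chi$ in the language of graphs, let $\chi^\ast$ be the $\La$-sentence stating that, for all values of the two parameters for which these formulae interpret a graph, that graph satisfies $\chi$.
  The map $\chi \mapsto \chi^\ast$ is computable.
  If $\chi$ holds in all graphs, then $\chi^\ast$ is logically valid.
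  If $\chi$ fails in some finite graph, then $\chi^\ast$ fails in a model of $\Sigma$.
  By Lavrov's theorem \cite{Lavrov}, no decidable set contains all sentences true in all graphs while omitting all sentences false in some finite graph.
  So no subset of $\Sigma$ can have a decidable set of consequences.

  The last assertion follows because a finitely axiomatisable complete theory is decidable.
\end{proof}

\begin{remark}\label{rem:examples}
  Apart from the algebraically closed, real closed and $p$-adically closed fields, Theorem \ref{thm:main} applies to the following algebraically bounded fields:
  \begin{itemize}
  \item all henselian non-trivially valued fields of characteristic $0$, with or without the valuation in the language \cite{vdD};
  \item all perfect PAC fields \cite{CH};
  \item all large fields which are model complete in the language of rings \cite{JK, JY-geometric};
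  \item the curve-excluding fields of Johnson and Ye \cite{JY-curve}, among which are decidable fields that are not large.
  \end{itemize}
  The mention of $\exists\forall$-sentences in the theorem cannot be changed to $\forall\exists$-sentences, as these axiomatise the decidable theory of $\C$.
\end{remark}

\section{Pseudo $p$-adically closed fields}

Call a field $K$ of characteristic $0$ a \emph{local-global field} if it has a family $\mathcal M$ of algebraic extensions, each real closed or $p$-adically closed for some $p$, with the following property:
every smooth geometrically integral $K$-variety with a point over each $M \in \mathcal M$ has a $K$-rational point.
The PAC fields of characteristic $0$, the PRC fields and the P$p$C fields are obtained by taking for $\mathcal M$ the empty family, the real closures, and the $p$-adic closures, respectively.
Each of these three classes is elementary, see \cite{Fehm}.
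Theorem \ref{thm:intro-ppc} is therefore a consequence of Theorem \ref{thm:main} and the next result.

\begin{theorem}\label{thm:local-global}
  Let $K$ be a field all of whose elementary extensions are local-global fields.
  Then $K$ is algebraically bounded.
\end{theorem}

For perfect PAC fields the conclusion is due to Chatzidakis and Hrushovski \cite{CH}.
For PRC and P$p$C fields with only finitely many extensions of each degree, it follows from work of Montenegro \cite{Montenegro}.
The proof below needs no assumption on the absolute Galois group.
It is a variant of the twisting argument in the embedding lemma for PAC fields \cite[Section 20.2]{FJ}.

We shall use three standard facts about a real closed or $p$-adically closed field $M$; see \cite{PR} for the $p$-adic case.
First, relatively algebraically closed subfields of $M$ are elementary substructures.
Second, $M \overline{\Q}$ is algebraically closed; this follows from the first fact, because $M$ has only finitely many extensions of each degree.
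Third, $M$ is large, so that on a smooth geometrically integral $M$-variety the rational points are Zariski dense as soon as there is one.

Let $K$ be an $\aleph_1$-saturated local-global field, $\overline K$ an algebraic closure, and $G = \Gal(\overline K/K)$.
Call a subfield of $\overline K$ \emph{small} if it is the algebraic closure of a countable subfield of $K$.
Small subfields are stable under $G$.
An embedding of a small subfield into $\overline K$ is \emph{equivariant} if it commutes with the action of $G$.
Such an embedding maps elements of $K$ into $K$, its image is small, and its inverse is again equivariant.

\begin{lemma}\label{lem:equivariant}
  Let $A \subseteq B$ be small subfields, $f \colon A \to \overline K$ an equivariant embedding, $b \in (B \cap K) \setminus A$, and $Z \subseteq K$ a finite set.
  Then $f$ extends to an equivariant embedding $g \colon B \to \overline K$ with $g(b) \notin Z$.
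\end{lemma}
\begin{proof}
  Any finite subset of $B$ is contained in a finitely generated $G$-stable $A$-subalgebra $R \subseteq B$ which contains $b$ and is smooth over $A$.
  Indeed, first adjoin $b$ and all $G$-conjugates, and then invert the product of the conjugates of a suitable non-zero element.
  We begin by extending $f$ to such an $R$.

  Since $R$ is a domain and $A$ is algebraically closed, $R' = R \otimes_{A,f} \overline K$ is a smooth integral $\overline K$-algebra.
  As $f$ is equivariant, the rule $\tau(r \otimes x) = \tau r \otimes \tau x$ defines a continuous semilinear action of $G$ on $R'$.
  By Galois descent, $W = \Spec (R')^G$ is a smooth geometrically integral $K$-variety.
  For a field $M$ between $K$ and $\overline K$, the points of $W(M)$ are the ring homomorphisms $R \to \overline K$ which extend $f$ and commute with $\Gal(\overline K/M)$.

  Let $M \in \mathcal M$ and $\Delta = \Gal(\overline K/M)$.
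  The field $A_0 = A \cap M$ is relatively algebraically closed in $M$, so $A_0 \preceq M$.
  The restriction map $\Delta \to \Gal(A/A_0)$ is surjective, and it is injective because $\overline K = MA$.
  Galois descent now gives $R = R_0 \otimes_{A_0} A$, where $R_0 = R \cap M$ is a finitely generated $A_0$-algebra.
  There is an $A_0$-homomorphism $R_0 \to M$, namely the inclusion, and hence there is one $R_0 \to A_0$.
  Extending scalars, we obtain an $A$-homomorphism $R \to A$ commuting with $\Delta$.
  Its composite with $f$ is a point of $W(M)$.

  The element $b \otimes 1$ is a regular function on $W$, and it is not constant since $b \notin A$.
  The open subvariety on which it takes no value in $Z$ is thus non-empty.
  By largeness it has a point over every $M \in \mathcal M$, and so it has a $K$-rational point.
  This point is a homomorphism $R \to \overline K$ which extends $f$, commutes with $G$, and maps $b$ outside $Z$.

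  We pass from $R$ to $B$ by saturation.
  An equivariant map must send each $\beta \in B$ into $K(\beta)$.
  So write $g(\beta) = \sum_{j < [K(\beta):K]} x_{\beta,j} \beta^j$, with countably many unknowns $x_{\beta,j}$ ranging over $K$.
  Equivariance means that $g(\beta') = \sum_j x_{\beta,j} \beta'^j$ for every conjugate $\beta'$ of $\beta$ over $K$.
  This condition, and the conditions that $g$ be a ring homomorphism extending $f$ with $g(b) \notin Z$, amount to countably many polynomial equations and inequations with coefficients in $\overline K$.
  Expanding the coefficients in a $K$-basis rewrites each of them as a formula over $K$.
  We have shown that any finitely many of the conditions can be met, so all of them can.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local-global}]
  We may assume that $K$ is $\aleph_1$-saturated.
  Apply Lemma \ref{lem:equivariant} to equivariant embeddings and to their inverses.
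  It shows that the restrictions of equivariant embeddings to the elements of $K$ in their domains form a back-and-forth system.
  All these restrictions are therefore elementary maps.

  Let $S \subseteq K$ be finite, and let $b \in K$ be transcendental over $\Q(S)$.
  Use the lemma with $A = \overline{\Q(S)}$, $B = \overline{\Q(S,b)}$, and $f$ the identity.
  Outside any given finite set, we find an element with the same type over $S$ as $b$.
  So $b$ is not algebraic over $S$ in the sense of model theory.
  Model-theoretic and field-theoretic algebraic closure thus agree in $K$, and by saturation they agree in all models of its theory.

  Johnson and Ye \cite{JY-geometric} proved that a theory of fields with this property is uniformly finite.
  That is, for each formula $\psi(x, \bar y)$ there is $m$ such that every finite set $\psi(K, \bar e)$ has at most $m$ elements.
  Any element $x$ of a set $\psi(K, \bar e)$ of size at most $m$ satisfies $f(x, \bar e) = 0$ for some $f \in \Z[X, \bar Y]$ with $f(X, \bar e) \neq 0$.
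  By saturation, finitely many polynomials $f$ suffice for all $x$ and $\bar e$.
  The products of the subsets of this finite collection witness algebraic boundedness for $\psi$.
\end{proof}

\begin{remark}\label{rem:earlier}
  Ziegler's argument, as presented in \cite[Section 2]{Tyrrell1}, adjoins $q$-th roots inside the given field.
  It then uses the fact that relatively algebraically closed subfields are elementarily equivalent to that field.
  Neither feature is available in general, and the earlier extensions of his theorem each rest on the model theory of the class at hand.
  In Proposition \ref{prop:construction}, no root of an element already constructed is ever required to exist in $K^\ast$, apart from the root of $a$ fixed at the outset.
  That one root makes all the test varieties rational over $K^\ast$, whatever $K$ may be.

  For P$p$C fields, \cite[Theorem 5.10]{Tyrrell2} shows that those with finitely many extensions of each degree are not finitely axiomatisable.
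  Theorem \ref{thm:intro-ppc} removes the restriction and strengthens the conclusion to finite undecidability.
  For henselian fields of characteristic $0$, the results of \cite{Tyrrell1} are obtained in the language of valued fields, and transfer to the language of rings when the valuation is definable.
  Theorem \ref{thm:main} needs no such condition.
\end{remark}

\begin{remark}
  We do not decide Kaplan's question for arbitrary fields.
  What Theorem \ref{thm:intro-main} shows is that no infinite model of a decidable finitely axiomatised theory of fields is algebraically bounded.
  Algebraically bounded fields are perfect, so the imperfect fields treated in \cite{Tyrrell1, Tyrrell2} are not covered by our results, and neither is $\F_p\pow{t}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski, \emph{Perfect pseudo-algebraically closed fields are algebraically bounded}, J.~Algebra 271 (2004).

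\bibitem{CDM} G.~Cherlin, L.~van den Dries and A.~Macintyre, \emph{Decidability and undecidability theorems for PAC-fields}, Bull.\ Amer.\ Math.\ Soc.\ (N.S.) 4 (1981).

\bibitem{Dittmann} P.~Dittmann, \emph{Two examples concerning existential undecidability in fields}, arXiv preprint, 2022.

\bibitem{vdD} L.~van den Dries, \emph{Dimension of definable sets, algebraic boundedness and Henselian fields}, Ann.\ Pure Appl.\ Logic 45 (1989).

\bibitem{Ershov} Yu.~L.~Ershov, \emph{Multi-valued fields}, Kluwer, 2001.

\bibitem{Fehm} A.~Fehm, \emph{Elementary geometric local-global principles for fields}, Ann.\ Pure Appl.\ Logic 164 (2013).

\bibitem{FJ} M.~D.~Fried and M.~Jarden, \emph{Field arithmetic}, 3rd edition, Springer, 2008.

\bibitem{JY-geometric} W.~Johnson and J.~Ye, \emph{A note on geometric theories of fields}, Model Theory 2 (2023).

\bibitem{JY-curve} W.~Johnson and J.~Ye, \emph{Curve-excluding fields}, arXiv:2303.06063.

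\bibitem{JK} M.~Junker and J.~Koenigsmann, \emph{Schlanke K\"orper (slim fields)}, J.~Symbolic Logic 75 (2010).

\bibitem{Lavrov} I.~A.~Lavrov, \emph{Effective inseparability of the sets of identically true formulae and finitely refutable formulae for certain elementary theories}, Algebra i Logika 2 (1963).

\bibitem{Montenegro} S.~Montenegro, \emph{Pseudo real closed fields, pseudo $p$-adically closed fields and NTP$_2$}, Ann.\ Pure Appl.\ Logic 168 (2017).

\bibitem{PR} A.~Prestel and P.~Roquette, \emph{Formally $p$-adic fields}, Lecture Notes in Mathematics 1050, Springer, 1984.

\bibitem{SV} A.~Shlapentokh and C.~Videla, \emph{Definability and decidability in infinite algebraic extensions}, arXiv:1105.2792.

\bibitem{Tyrrell1} B.~Tyrrell, \emph{Finite undecidability in fields I: NIP fields}, arXiv:2210.12729.

\bibitem{Tyrrell2} B.~Tyrrell, \emph{Finite undecidability in fields II: PAC, PRC and P$p$C fields}, arXiv:2212.12918.

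\bibitem{Warner} S.~Warner, \emph{Topological fields}, North-Holland, 1989.

\bibitem{Ziegler} M.~Ziegler, \emph{Einige unentscheidbare K\"orpertheorien}, Enseign.\ Math.\ (2) 28 (1982).

\end{thebibliography}

\end{document}
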